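\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cQ{{\mathcal Q}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}

\title{Two fermions and another particle with point-like interaction:
the whole spectrum of the auxiliary operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the auxiliary operator $T=\oplus_l T_l$ from which the Hamiltonian of
two fermions of mass $1$ and a third particle of mass $m$ is built. Minlos
showed that for small $m$ the selfadjoint extensions of $T_{l=1}$ have
eigenvalues $\lambda_0e^{\delta n}+O(1)$ tending to $-\infty$. He left open
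whether they also exhibit the Efimov effect. For every $m$, every $l$ and every
selfadjoint extension of the radial part of $T_l$ we prove that:
1) the spectrum above the threshold is purely absolutely continuous, so there
are no embedded eigenvalues;
2) the eigenvalues are simple and have no finite accumulation point, so there is
no Efimov effect;
3) when the operator is unbounded below, all its eigenvalues are obtained from a
geometric progression $r_n$ by one function which does not depend on the
extension, and in suitable units $\lambda_n=-r_n+c_*/r_n+O(r_n^{-3})$ with an
explicit $c_*>0$.
For the three-particle Hamiltonian this excludes bound states between the
two-particle and three-particle thresholds, and it gives Efimov's radial law for
the bound states at every scattering length.
\end{abstract}

\section{Introduction and main results}

This paper deals with the system studied by Minlos in \cite{M1,M2,M3}: two
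identical fermions of mass $1$ interact by zero-range forces with a particle of
mass $m>0$. Put $\mu=2/(m+1)=2\sin\gamma$, $0<\gamma<\pi/2$. In the centre of
mass frame the free Hamiltonian is, up to a constant factor, the operator $H_0$
of multiplication by $k_1^2+k_2^2+\mu(k_1,k_2)$ in
$L_2^{\mathit{asym}}(\R^3\times\R^3)$. The interacting
(Ter-Martirosian--Skornyakov) Hamiltonians are constructed from selfadjoint
extensions of the symmetric operators\footnote{In formula (1.3) of \cite{M2} the
factor $2\pi^2$ is printed in front of both terms. The normalization used here
is the standard one, and it is the one behind formulas (2.9), (2.10) of that
paper.}
\begin{equation}\label{T}
(T(\kappa)f)(k)=2\pi^2\sqrt{k^2\cos^2\gamma+\kappa^2}\,f(k)
+\int_{\R^3}\frac{f(p)\,dp}{k^2+p^2+\mu(k,p)+\kappa^2},\qquad\kappa>0,
\end{equation}
with domain $\{f\in L_2(\R^3):|k|f\in L_2(\R^3)\}$. A dilation turns $T(\kappa)$
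into $\kappa T$, where $T=T(1)$. On functions of angular momentum $l$ the
operator $T$ acts as $T_l=M_l\otimes1$, where $M_l$ is a radial operator.

Fix $l\geq0$. Let $Q_l(y)=\frac12\int_{-1}^1P_l(x)(y-x)^{-1}dx$ be the Legendre
function of the second kind, and put
\begin{equation}\label{Q}
\cQ(y)=\frac{(-1)^{l+1}}{\pi\sin\gamma\cos\gamma}\,
Q_l\Big(\frac y{\sin\gamma}\Big),\qquad
S(q,p)=\cQ\Big(\frac{q^2+p^2+\cos^2\gamma}{2qp}\Big).
\end{equation}
Write the radial part of $f$ as $u(q)/q$ with $q=|k|\cos\gamma$. Then
$M_l/2\pi^2$ becomes the operator
\begin{equation}\label{A}
(Au)(q)=\omega(q)u(q)-\int_0^\infty S(q,p)u(p)\,dp,\qquad\omega(q)=\sqrt{q^2+1},
\end{equation}
in $L_2=L_2(\R_+,dq)$, with $D(A)=D(\omega)$. Here and below
$D(\omega^a)=\{u:\omega^au\in L_2\}$. We write
$\hat F(z)=\int_\R F(t)e^{zt}dt$ and introduce the functions
\begin{equation}\label{N}
K(t)=\cQ(\cosh t),\qquad N(z)=1-\hat K(z),\quad|\Re z|<l+1 .
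\end{equation}
For odd $l$ the equations $N(0)=0$ and $N(1/2)=0$ define two masses
$m_1(l)<m_0(l)$; for example, $m_1(1)\approx1/13.607$. We speak of the
\emph{Thomas case} if $l$ is odd and $m<m_1(l)$. In this case $N$ has zeros
$\pm is_0$, $s_0>0$, and $A$ has a family of selfadjoint extensions $A^\beta$,
$|\beta|=1$. The operator $A$ differs by a bounded operator from the homogeneous
operator $A_0$ which corresponds to $\kappa=0$. The negative eigenvalues of the
extension $A_0^\beta$ are the numbers $-r_n$, where
\begin{equation}\label{rn}
r_n=r_0(\beta)\,e^{\pi n/s_0},\qquad n\in\Z .
\end{equation}

The main theorem of \cite{M2} concerns $l=1$. It states that $A$ is semibounded
for $m_1\leq m<m_0$, and that for $m<m_1$ the spectrum of $A^\beta$ below some
unspecified level consists of eigenvalues $-r_n+O(1)$. The rest of the spectrum
is not described there, and the first concluding remark of \cite{M2} leaves open
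whether $M_{l=1}$ has the Efimov effect. In \cite{M3} the two critical masses
and the sequence of eigenvalues tending to $-\infty$ are obtained for all odd
$l$. For $m>m_1(1)$ a semibounded Hamiltonian was constructed in \cite{C1}.
Becker, Michelangeli and Ottolini \cite{BMO} found its essential spectrum and
proved that its discrete spectrum is finite; Yoshitomi \cite{Y} had earlier
treated large $m$. Our result describes the whole spectrum, for all masses and
all extensions.

\begin{theor}\label{main}
Let $m>0$, $l\geq0$, and let $\tilde A$ be any selfadjoint extension of
$A\cong M_l/2\pi^2$.
\begin{itemize}
\item[{\rm 1.}]
The essential spectrum of $\tilde A$ is $[1,\infty)$. On $(1,\infty)$ the
spectrum is purely absolutely continuous. In particular there are no eigenvalues
in $(1,\infty)$.
\item[{\rm 2.}]
All eigenvalues of $\tilde A$ are simple, and they have no finite accumulation
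point. Outside the Thomas case their number is finite.
\item[{\rm 3.}]
In the Thomas case there is a continuous function
$R:(-\infty,1]\to(0,\infty)$, depending only on $m$ and $l$, with the following
properties. It is real analytic with $R'<0$ on $(-\infty,1)$, and
$R(-\infty)=\infty$. For every $\beta$ the eigenvalues of $A^\beta$ are exactly
the roots $\lambda_n$ of the equations
\begin{equation}\label{quant}
R(\lambda_n)=r_n ,
\end{equation}
one for each $n\in\Z$ with $r_n\geq R(1)$.
\item[{\rm 4.}]
As $r_n\to\infty$, uniformly in $\beta$,
\begin{equation}\label{asym}
\lambda_n=-r_n+\frac{c_*}{r_n}+O(r_n^{-3}),
\end{equation}
where
\begin{equation}\label{cstar}
c_*=\frac{\sinh2\pi s_0}{4s_0}\int_\R
\frac{N(is)\,N_1(s)\,ds}{\cosh2\pi s-\cosh2\pi s_0}>0
\end{equation}
and $N_1(s)=1-\cos^2\gamma\int_\R\cQ'(\cosh t)\cos st\,dt$.
\end{itemize}
\end{theor}

Assertion 2 answers the question of \cite{M2} in the negative. Assertion 4 shows
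that the remainder $O(1)$ of \cite{M2} is exponentially small in $n$ and gives
its leading term.

We now state the consequences for the three-particle system. Let
\[
(G_\kappa\xi)(k_1,k_2)=
\frac{\xi(k_1)-\xi(k_2)}{k_1^2+k_2^2+\mu(k_1,k_2)+\kappa^2},
\qquad\xi\in L_2(\R^3),
\]
and restrict all operators to angular momentum $l$. Let $\tilde T$ be the
extension of $T_l$ given by $\tilde A$. Put
$\tilde T(\kappa)=\tilde T+(T(\kappa)-T)$, where the term in brackets is
bounded. For an inverse scattering length $\alpha\in\R$ define the Hamiltonian
$H$ by
\begin{equation}\label{H}
(H+\kappa^2)(F+G_\kappa\xi)=(H_0+\kappa^2)F,
\end{equation}
where $F\in D(H_0)$, $\xi\in D(\tilde T)$ and
$\int F(\cdot,k_2)\,dk_2=(\tilde T(\kappa)-2\pi^2\alpha)\xi$. For $m>m_1(1)$ and
the Friedrichs extension $\tilde A$, this is the part with angular momentum $l$
of the Hamiltonian of \cite{C1,BMO}. Put $\alpha_+=\max(\alpha,0)$.

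\begin{corol}\label{ham}
The operator $H$ does not depend on $\kappa$ and is selfadjoint.
\begin{itemize}
\item[{\rm 1.}]
Every negative eigenvalue of $H$ has multiplicity exactly $2l+1$. If $\alpha>0$,
there are no eigenvalues in $(-\alpha^2,0)$.
\item[{\rm 2.}]
In the Thomas case the spectrum of $H$ below $-\alpha_+^2$ consists of isolated
eigenvalues $-\kappa_n^2$, one for each $n\in\Z$ with $-r_n<\alpha<r_n/R(1)$.
The number $\kappa_n$ is the only root $\kappa>\alpha_+$ of
\begin{equation}\label{radial}
\kappa\,R(\alpha/\kappa)=r_n .
\end{equation}
\end{itemize}
\end{corol}

\begin{rem}
Equation \eqref{radial} is a form of Efimov's radial law, which is familiar in
physics \cite{BH}. We know of no earlier proof of it for $\alpha\neq0$; for
three bosons at $\alpha=0$ see \cite{MF,Mi}.

Several of our tools are borrowed. The Mellin analysis and the splitting off of
$A_0$ are those of \cite{M1,M2,M3}. The substitution $q=\sinh x$ is classical
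for three bosons with $l=0$ \cite{MF,GME}. The Abel transform of
Section~\ref{s3} comes from the theory of Jacobi functions \cite{Ko}. After a
Fourier transformation, equation \eqref{line} below is a three-term recurrence
of the kind used in \cite{MOG}. The main new step is Proposition~\ref{key}: an
embedded eigenfunction would continue analytically to a wide strip, and an
identity with the weight $\cos\pi z-\mathrm{const}$ then forces it to vanish.
\end{rem}

\section{Preliminaries and first steps of the proof}\label{s2}

The letter $C$ denotes various positive constants. The lemmas of this section
and the next are proved in the Appendix.

\medskip\noindent{\bf 1.}
The expansion of $Q_l$ at infinity gives
\begin{equation}\label{series}
\cQ(y)=(-1)^{l+1}\sum_{j\geq0}a_j\frac{\sin^{l+2j}\gamma}{\cos\gamma}\,
y^{-l-1-2j},\qquad|y|>\sin\gamma,
\end{equation}
with $a_j>0$ independent of $m$. Hence
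\begin{equation}\label{Sb}
|S(q,p)|\leq C\Big(\frac{qp}{q^2+p^2+1}\Big)^{l+1}.
\end{equation}
Moreover, $q^{-l-1}S(q,p)$ is a smooth function of $(q^2,p)\in[0,\infty)^2$. For
bounded $q$, its derivatives of any order in $q^2$ and of order $j$ in $p$ are
$O((1+p)^{-1-j})$. We denote the integral operator in \eqref{A} by $S$. For
$u\in L_2$ the function $q^{-l-1}Su$ is therefore smooth in $q^2\geq0$. The
Schwarz inequality gives, for $0\leq a\leq1$,
\begin{equation}\label{Su}
|Su(q)|\leq Cq^{l+1}\|u\|\quad(q\leq1),\qquad
|Su(q)|\leq Cq^{1/2-a}\|\omega^au\|\quad(q\geq1).
\end{equation}

\medskip\noindent{\bf 2.}
With $t=\ln(q/p)$ put
\begin{align*}
A_0u(q)&=qu(q)-\int_0^\infty K(t)u(p)\,dp,\qquad D(A_0)=D(A),\\
Wu(q)&=\frac{u(q)}{2q}-\int_0^\infty\frac{\cos^2\gamma}{2qp}\,
\cQ'(\cosh t)\,u(p)\,dp .
\end{align*}
Since $S(q,p)=\cQ(\cosh t+\cos^2\gamma/(2qp))$, Taylor's formula gives
\[
|S-K(t)|\leq Ce^{-|t|}\min\Big(1,\frac1{qp}\Big),\qquad
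\Big|S-K(t)-\frac{\cos^2\gamma}{2qp}\cQ'(\cosh t)\Big|\leq\frac{Ce^{-|t|}}{(qp)^2}.
\]
Also $0\leq\omega-q\leq\min(1,1/q)$ and $|\omega-q-1/(2q)|\leq q^{-3}$. By
Young's inequality the kernel $e^{-|t|/2}(qp)^{-1/2}$ defines a bounded
operator. It follows that $A_1=A-A_0$ extends to a bounded selfadjoint operator
and that
\begin{equation}\label{A1}
\|A_1u\|\leq C\|q^{-1}u\|,\qquad|((A_1-W)u,u)|\leq C\|q^{-3/2}u\|^2 .
\end{equation}

\medskip\noindent{\bf 3.}
The next two lemmas are essentially due to Minlos \cite{M1,M2,M3}. The function
$N$ is even, and $N(z)\to1$ as $|\Im z|\to\infty$, uniformly in closed
substrips.

\begin{lem}\label{zeros}
In the strip $|\Re z|<1$ the function $N$ has either no zeros, or exactly two
zeros $\pm z_0$ counted with multiplicity. In the first case $N(is)>0$ for real
$s$. In the second case $l$ is odd, $z_0^2$ is real, and $N(is)$ has the sign of
$z_0^2+s^2$. For odd $l$, zeros with $z_0^2<1/4$ exist if and only if
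$m<m_0(l)$, and zeros with $z_0^2<0$ exist if and only if $m<m_1(l)$.
\end{lem}

We speak of the \emph{singular case} if $l$ is odd and $m<m_0(l)$. In that case
put $e_\pm(q)=1_{q>1}\,q^{-1\pm z_0}$, except that $e_-=e_+\ln q$ if $z_0=0$.

\begin{lem}\label{adj}
The adjoint operator is given by $A^*u=\omega u-Su$ on the set of all $u\in L_2$
for which this function lies in $L_2$.

In the singular case $A$ is closed and has deficiency indices $(1,1)$. The
domain $D(A^*)$ consists of the functions
\[
u=u_0+c_+(u)e_++c_-(u)e_-,\qquad u_0\in D(A),
\]
and the functionals $c_\pm$ are continuous in the graph norm of $A^*$.

In all other cases $A$ is essentially selfadjoint and
$D(A^*)\subset D(\omega^{3/4})$.
\end{lem}

The last statement includes the endpoint $m=m_0$, for which \cite{M2} states the
indices $(1,1)$. By Lemma~\ref{adj} and the closed graph theorem, there is
always an $\eps\in(0,1/2)$ such that
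\begin{equation}\label{apriori}
\|\omega^\eps u\|\leq C(\|u\|+\|A^*u\|),\qquad u\in D(A^*).
\end{equation}

\section{Eigenfunctions of the adjoint operator}\label{s3}

For real $\lambda$ put $\cN_\lambda=\ker(A^*-\lambda)$. This section is devoted
to the proof of the following assertion.

\begin{prop}\label{key}
{\rm(a)} If $\lambda>1$, then $\cN_\lambda=\{0\}$.

{\rm(b)} If $0<\lambda\leq1$, then $\dim\cN_\lambda\leq1$.

{\rm(c)} If $\lambda\leq0$, then $\cN_\lambda\cap D(\omega^{3/4})=\{0\}$. In the
Thomas case this holds for every real $\lambda$.
\end{prop}

\noindent{\bf 1. The Abel transform.}
Write a continuous function $v$ on $(0,\infty)$ as $v(q)=q^{l+1}V(y)$, where
$y=\omega(q)>1$. Let $I^0V=V$ and
\[
I^nV(y)=\frac1{(n-1)!}\int_y^\infty(y'-y)^{n-1}V(y')\,dy',\qquad n\geq1 .
\]
Define an even and an odd function of $x\in\R\setminus\{0\}$ by
\[
\cA v(x)=(I^{l+1}V)(\cosh x),\qquad\cB v(x)=-\sinh x\,(I^lV)(\cosh x).
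\]
Suppose that $|v|\leq C\omega^\tau$. If $\tau<1$, then
$|\cB v|\leq Ce^{\tau|x|}$. If $\tau<0$, then also $|\cA v|\leq Ce^{\tau|x|}$,
and $\cA v$ is Lipschitz on $\R$ with derivative $\cB v$. These bounds follow on
substituting $y'=\cosh x'$ and using $\cosh x'-\cosh x\leq\sinh x'$ and
$\sinh x/\sinh x'\leq e^{x-x'}$ for $x'>x>0$. Both transforms are injective.

\begin{lem}\label{abel}
If $u$ is continuous on $(0,\infty)$ and $|u|\leq C\omega^{-1/2}$, then
$\cB(Su)=K*\cB(\omega u)$.
\end{lem}

Now let $u\in\cN_\lambda$ and write $u=q^{l+1}U(y)$. The function
\begin{equation}\label{U}
(y-\lambda)U(y)=q^{-l-1}Su
\end{equation}
is smooth for $y\geq1$. If $\lambda>1$, it vanishes at $y=\lambda$, because
$u\in L_2$. Hence $U\in C^\infty[1,\infty)$ whenever $\lambda\neq1$. If
$\lambda=1$, then $u$ is $q^{l-1}$ times a smooth function of $q^2$. Since
$u\in L_2$, it is again bounded near $0$. By \eqref{Su} and \eqref{apriori}, in
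all cases $|u|\leq C\omega^{-1/2-\eps}$.

Put $h=\cA u$ and $\Psi=\cB(\omega u)$. Then
$h,h'=O(e^{-(1/2+\eps)|x|})$ and $\Psi=O(e^{(1/2-\eps)|x|})$. From the identity
$I^l(yU)=yI^lU+lI^{l+1}U$ and from Lemma~\ref{abel} we obtain
\begin{equation}\label{line}
\Psi=h'\cosh x-lh\sinh x,\qquad\Psi-K*\Psi=\lambda h' .
\end{equation}
The function $b=\hat h$ is even and holomorphic for $|\Re z|<1/2+\eps$, and it
is bounded in closed substrips. If $b=0$, then $u=0$.

\medskip\noindent{\bf 2. Analytic continuation.}
Let $\cO(a,\tau)$ be the class of functions which are holomorphic for
$|\Im x|<a$ and are $O(e^{\tau|\Re x|})$ in every smaller strip. We claim that
\begin{equation}\label{wide}
h\in\cO(3\pi/2,\,-1/2-\eps)
\end{equation}
for every $u\in\cN_\lambda$ if $\lambda>1$, and for every $u$ in the kernel of
one linear functional on $\cN_\lambda$ if $0<\lambda\leq1$.

Put $\theta=\pi/2-\gamma$. For $|\Im x|<\theta$ we have
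$|\cosh x|\geq\cos\Im x>\sin\gamma$, so $K\in\cO(\theta,-1)$ by \eqref{series}.
Hence the odd function $g=K*\Psi$ belongs to $\cO(\theta,1/2-\eps)$. By
\eqref{line},
\begin{equation}\label{ode}
\Big(\frac h{(\cosh x-\lambda)^l}\Big)'=\frac g{(\cosh x-\lambda)^{l+1}} .
\end{equation}
Suppose that $g\in\cO(a,1/2-\eps)$ for some $a\leq3\pi/2$. Since $\lambda>0$,
the only zeros of $\cosh x-\lambda$ with $|\Im x|<3\pi/2$ are two points
$\pm x_0$. They are real for $\lambda\geq1$ and imaginary for $\lambda<1$. If
they lie in the strip $|\Im x|<a$, the right side of \eqref{ode} has the same
residue $\rho$ at both, because it is odd.

Let $\lambda\geq1$. For $\lambda=1$ we impose the linear condition that
\eqref{U} vanish at $y=1$. Then in both cases $U\in C^\infty[1,\infty)$, so
$h\in C^\infty(\R)$. Integrating \eqref{ode} for real $x$ near $x_0$, we get
\[
h=(\cosh x-\lambda)^l\big(\Phi(x)+\rho\ln|x-x_0|+\rho'\operatorname{sgn}(x-x_0)\big)
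\]
with $\Phi$ meromorphic and $\rho'$ constant. Since $h$ is smooth,
$(\cosh x-\lambda)^l\Phi$ has no pole and $\rho=\rho'=0$. The same holds at
$-x_0$. Thus the right side of \eqref{ode} has a meromorphic primitive in
$|\Im x|<a$, and $h$ continues holomorphically to this strip.

Let $0<\lambda<1$. If $a\leq|x_0|$, then $h$ continues to the strip at once. If
$a>|x_0|$, we impose the linear condition $\rho=0$. The primitive is then
meromorphic with poles of order at most $l$, so $h$ is again holomorphic for
$|\Im x|<a$.

In either case $h/(\cosh x-\lambda)^l$ tends to $0$ as $x\to\pm\infty$ along the
real axis. Its derivative is $O(e^{-(l+1/2+\eps)|\Re x|})$ for large $|\Re x|$
in smaller strips. Therefore $h\in\cO(a,-1/2-\eps)$, and Cauchy's estimates give
$\Psi\in\cO(a,1/2-\eps)$. Shifting the line of integration in $K*\Psi$, we get
$g\in\cO(a+\theta,1/2-\eps)$. Finitely many such steps prove \eqref{wide}. The
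condition $\rho=0$ is the same at every step at which it occurs.

Shifting the line of integration in $\hat h$, we conclude from \eqref{wide} that
\begin{equation}\label{decay}
b(z)=O(e^{-5\pi|\Im z|/4}),\qquad|\Re z|\leq(1+\eps)/2 .
\end{equation}
For $\lambda\leq0$ the function $\cosh x-\lambda$ has no zeros with
$|\Im x|<\pi/2$. The first step of the argument then shows that $b$ decreases
exponentially as $|\Im z|\to\infty$, for every $u\in\cN_\lambda$.

\medskip\noindent{\bf 3. A weighted identity.}
Let $w$ be an even meromorphic function which is real on the imaginary axis.
Suppose that in some strip $|\Re z|<1/2+\eps'$, $\eps'>0$, the product $wb$ is
holomorphic and decreases exponentially as $|\Im z|\to\infty$. Define an odd
function $Y$ by
\[
\hat Y(z)=-z\,\Pi(z)w(z)b(z),\qquad\Pi(z)=\prod_{j=1}^l(j^2-z^2).
\]
Then $Y=O(e^{-(1+\eps')|x|/2})$. By parity and \eqref{line},
\[
\int_\R\Psi\bar Y\,dx=\int_\R e^x(h'-lh)\bar Y\,dx .
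\]
The transform of $h'-lh$ is $-(z+l)b$. On the line $z=1/2+is$ we have
$\bar z=1-z$, and hence
$(z+l)\,\overline{z\Pi(z)}=\prod_{j=0}^l|z+j|^2$. Parseval's formula on this
line gives
\begin{equation}\label{id1}
\Re\int_\R\Psi\bar Y\,dx=\frac1{2\pi}\int_\R\Re w(z)\,
\prod_{j=0}^l|z+j|^2\,|b(z)|^2\,ds,\qquad z=\tfrac12+is .
\end{equation}
For each of the weights chosen below we shall also check that
\begin{equation}\label{id2}
\int_\R\Psi\bar Y\,dx=\frac\lambda{2\pi}\int_\R
\frac{w(is)}{N(is)}\,s^2\,\Pi(is)\,|b(is)|^2\,ds .
\end{equation}
Note that $\Pi(is)>0$.

\medskip\noindent{\bf 4. The proof of (a) and (b).}
It suffices to show that $\lambda>0$ and \eqref{decay} imply $b=0$. Put
$z_*=z_0$ in the singular case and $z_*=1/2$ otherwise, and take
\[
w(z)=\cos\pi z-\cos\pi z_* .
\]
This weight is admissible by \eqref{decay}. By Lemma~\ref{zeros} the ratio $w/N$
is holomorphic and $O(e^{\pi|\Im z|})$ in a strip $|\Re z|<1/2+\eps'$. It is
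positive almost everywhere on the imaginary axis. Hence there is a function
$Z=O(e^{-|x|/2})$ with $\hat Z=\hat Y/N$, that is, $Y=Z-K*Z$. Fubini's theorem
and \eqref{line} give $\int\Psi\bar Y=\lambda\int h'\bar Z$. By Parseval's
formula this is \eqref{id2}.

If $b\neq0$, the right side of \eqref{id2} is positive. On the other hand,
$z_*^2\leq1/4$, so
\[
\Re w(1/2+is)=-\cos\pi z_*\leq0 .
\]
Thus the right side of \eqref{id1} is not positive. Hence $b=0$.

\medskip\noindent{\bf 5. The proof of (c).}
Let $u\in\cN_\lambda\cap D(\omega^{3/4})$. By \eqref{Su},
$|u|\leq C\omega^{-5/4}$, so $\Psi=O(e^{-|x|/4})$. We may therefore take the
Fourier transform of \eqref{line}:
\begin{equation}\label{FT}
N(is)\hat\Psi(is)=-i\lambda s\,b(is).
\end{equation}
If $\lambda=0$, this gives $\Psi=0$ and hence $u=0$. Let $\lambda\neq0$. By
\eqref{FT} and Parseval's formula, \eqref{id2} holds for every admissible $w$.

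Outside the Thomas case we have $N(is)>0$ for $s\neq0$, and by assumption
$\lambda<0$. Take $w=1$. Then \eqref{id1} is nonnegative, whereas \eqref{id2} is
negative unless $b=0$.

In the Thomas case \eqref{FT} gives $b(\pm is_0)=0$. Hence the weight
\[
w(z)=\frac{\cos\pi z}{\cos2\pi z-\cosh2\pi s_0}
\]
is admissible. It satisfies $\Re w(1/2+is)=0$, and $w(is)/N(is)>0$ for
$s\neq\pm s_0$. Comparing \eqref{id1} with \eqref{id2}, we again get $b=0$.
Proposition~\ref{key} is proved.

\section{The spectrum of an arbitrary selfadjoint extension}\label{s4}

Here we prove assertions 1 and 2 of Theorem~\ref{main}.

\medskip\noindent{\bf 1. The essential spectrum.}
By \eqref{Sb}, the operator $1_{q<L}S$ and its adjoint are Hilbert--Schmidt for
every $L$. For $\lambda=\omega(q_0)\geq1$, the normalized indicators of
intervals shrinking to $q_0$ therefore form a Weyl sequence.

Suppose that $u_n$ is a normalized Weyl sequence for some $\lambda<1$. Then
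$1_{q<L}(\omega-\lambda)u_n\to0$, so $1_{q<L}u_n\to0$ for every $L$. But
$\|1_{q>L}u_n\|\leq CL^{-\eps}$ by \eqref{apriori}, which contradicts
$\|u_n\|=1$. Thus the essential spectrum is $[1,\infty)$. The same argument
shows that selfadjoint extensions of $A_0$ have no negative essential spectrum.

\medskip\noindent{\bf 2. The eigenvalues.}
By Lemma~\ref{adj}, $D(\tilde A)\cap D(\omega^{3/4})$ has codimension at most
one in $D(\tilde A)$. So Proposition~\ref{key} shows that all eigenvalues are
simple and do not exceed $1$. Their only possible finite accumulation point
is $1$.

Let $l$ be even. The kernels $(qp)^n(q^2+p^2+\cos^2\gamma)^{-n}$ are positive
definite, as one sees by writing the second factor as a Laplace integral. By
\eqref{series}, $A\geq1$. Since $A$ is essentially selfadjoint, there is no
spectrum below $1$.

Let $l$ be odd. We use the following compactness property:
\begin{quote}
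$(*)$ if $u_n\in\cN_{\lambda_n}$, $\|u_n\|=1$ and $\lambda_n\uparrow1$, then a
subsequence of $u_n$ converges in the graph norm of $A^*$ to a unit vector of
$\cN_1$.
\end{quote}
Indeed, pass to a weakly convergent subsequence. Then
$u_n=Su_n/(\omega-\lambda_n)$ converges pointwise on $(0,\infty)$. Since
$l\geq1$, the bounds \eqref{Su} and \eqref{apriori} give
$|u_n|\leq|Su_n|/(\omega-1)\leq C\omega^{-1/2-\eps}$. Hence $u_n$ and
$A^*u_n=\lambda_nu_n$ converge in $L_2$, which proves $(*)$.

Eigenvectors of $\tilde A$ with different eigenvalues are orthogonal, so by
$(*)$ the eigenvalues cannot accumulate at $1$.

For $u\in D(A)$ and $\psi(t)=e^tu(e^t)$ we have
$(A_0u,u)=\frac1{2\pi}\int N(is)|\hat\psi(is)|^2ds$. Outside the Thomas case
this is nonnegative. Then $A$ is semibounded, and so is $\tilde A$, because the
deficiency indices are finite. This proves assertion 2.

\medskip\noindent{\bf 3. Absolute continuity.}
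We follow the usual scheme for the Friedrichs model. Fix
$f\in C_0^\infty(0,\infty)$ and $\lambda=\omega(q_0)>1$, and put
$u_\eta=(\tilde A-\lambda-i\eta)^{-1}f$. The singular part of a spectral measure
is carried by the points at which its Borel transform is unbounded as
$\eta\downarrow0$. So it suffices to show that $(u_\eta,f)$ stays bounded.

Let $J\subset(0,\infty)$ be a compact interval with $q_0$ in its interior, and
let $J^c=(0,\infty)\setminus J$. We have the elementary estimate
\begin{equation}\label{pv}
\Big|\int_J\frac{F(q)\,dq}{\omega(q)-\lambda-i\eta}\Big|\leq C\|F\|_{C^1(J)},
\qquad0<\eta\leq1 .
\end{equation}
Put
\[
g_\eta=(\omega-\lambda-i\eta)u_\eta=f+Su_\eta,\qquad
t_\eta=\|g_\eta\|_{C^1(J)}+\|1_{J^c}u_\eta\| .
\]
By \eqref{pv}, $|(u_\eta,f)|\leq Ct_\eta$. Suppose that $t_{\eta_n}\to\infty$
for some $\eta_n\downarrow0$. Divide $u_{\eta_n}$, $g_{\eta_n}$ and $f$ by
$t_{\eta_n}$, call the results $u_n$, $g_n$ and $f_n$, and put
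$v_n=1_{J^c}u_n$.

By \eqref{pv} and the properties of the symmetric kernel $S$, the functions
$g_n=f_n+Su_n$ are bounded in $C^2(J)$, and the functions $S1_Ju_n$ are bounded
in $L_2$. The function $A^*v_n$ equals $-Sv_n$ on $J$ and
$(\lambda+i\eta_n)v_n+f_n+S1_Ju_n$ on $J^c$. Hence $\|\omega^\eps v_n\|\leq C$
by \eqref{apriori}. Pass to a subsequence such that $g_n\to g$ in $C^1(J)$ and
$v_n\to v$ weakly. Then
\[
\frac{\pi|g(q_0)|^2}{\omega'(q_0)}=\lim\eta_n\int_J|u_n|^2dq
\leq\lim|\Im(u_n,f_n)|=0 .
\]
So the function $u$ equal to $g/(\omega-\lambda)$ on $J$ and to $v$ on $J^c$
belongs to $L_2$. By \eqref{pv} and dominated convergence, $Su_n\to Su$
pointwise, with a uniform bound on bounded intervals. It follows that
$(\omega-\lambda)u=Su$. It also follows that $v_n\to v$ in norm, since the tails
of $v_n$ are uniformly small. Therefore $\|g\|_{C^1(J)}+\|v\|=1$, and $u$ is a
nonzero element of $\cN_\lambda$. This contradicts Proposition~\ref{key}(a) and
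proves assertion 1.

\section{The Thomas case and the end of the proof}\label{s5}

In items 1--4 we assume that $l$ is odd, $m<m_1(l)$ and $z_0=is_0$.

\medskip\noindent{\bf 1. The extensions.}
The boundary form $[u,v]=(A^*u,v)-(u,A^*v)$ is the same for $A$ and $A_0$, and
it is nondegenerate on $D(A^*)/D(A)$. Since $A_0$ is homogeneous, the form is
invariant under $u(q)\mapsto ru(rq)$. This map multiplies $c_\pm$ by
$r^{\pm is_0}$, so $[e_+,e_-]=0$. As $e_-=\bar e_+$, we obtain
\begin{equation}\label{bf}
[u,v]=i\sigma\big(c_+(u)\overline{c_+(v)}-c_-(u)\overline{c_-(v)}\big),
\qquad\sigma\in\R\setminus\{0\}.
\end{equation}
The selfadjoint extensions $A^\beta=A_0^\beta+A_1$ are therefore given by the
conditions $c_-=\beta c_+$, $|\beta|=1$. (This is a reparametrization of the
family in \cite{M2}.)

The operator $A_0$ has no negative eigenvalue, since dilations would produce
uncountably many. Its extensions have no negative essential spectrum. Hence $-1$
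is a point of regular type of $A_0$. It follows that $\ker(A_0^*+1)$ is spanned
by one real function $\varphi\notin D(A)$ with $\|\varphi\|=1$. By \eqref{bf},
$\beta_0=c_-(\varphi)/c_+(\varphi)$ has modulus one.

The kernel of $A_0^*+r$ is spanned by $\varphi_r(q)=r^{-1/2}\varphi(q/r)$, for
which $c_-/c_+=\beta_0r^{2is_0}$. Thus the numbers \eqref{rn} are the positive
solutions of
\begin{equation}\label{rb}
\beta_0r^{2is_0}=\beta .
\end{equation}

\medskip\noindent{\bf 2. The function $R$.}
By Proposition~\ref{key}(c), $A$ has no eigenvalues. Together with
Section~\ref{s4} this shows that every $\lambda<1$ is of regular type, so
$\dim\cN_\lambda=1$. By $(*)$ and Proposition~\ref{key}(b), also $\dim\cN_1=1$.
For $\lambda\leq1$ let $u_\lambda$ span $\cN_\lambda$. Then
$u_\lambda\notin D(A)$, and
\[
B(\lambda)=c_-(u_\lambda)/c_+(u_\lambda)
\]
has modulus one. The number $\lambda$ is an eigenvalue of $A^\beta$ if and only
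if $B(\lambda)=\beta$.

Fix $\lambda'<1$ and choose $\beta\neq B(\lambda')$. For $\lambda$ near
$\lambda'$ we may take
\[
u_\lambda=u_{\lambda'}+(\lambda-\lambda')(A^\beta-\lambda)^{-1}u_{\lambda'},
\]
so $B$ is real analytic. By \eqref{bf},
\[
(\lambda-\lambda')(u_\lambda,u_{\lambda'})=
i\sigma\,c_+(u_\lambda)\overline{c_+(u_{\lambda'})}
\Big(1-\frac{B(\lambda)}{B(\lambda')}\Big),
\]
and hence $B'(\lambda')\neq0$. By $(*)$ and the continuity of $c_\pm$, the
function $B$ is also continuous at $\lambda=1$. We can therefore write
\[
B(\lambda)=\beta_0R(\lambda)^{2is_0}.
\]
Here $R$ is positive and continuous on $(-\infty,1]$, and real analytic with
$R'\neq0$ on $(-\infty,1)$. It is determined up to a factor $e^{\pi j/s_0}$,
$j\in\Z$.

Since $\lambda$ is an eigenvalue of $A^{B(\lambda)}$, it lies within $\|A_1\|$
of the spectrum of $A_0^{B(\lambda)}$. So for $\lambda<-\|A_1\|$ there is an
integer $j(\lambda)$ such that
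\[
|\lambda+R(\lambda)e^{\pi j(\lambda)/s_0}|\leq\|A_1\| .
\]
As $\lambda\to-\infty$, this integer differs by $o(1)$ from the continuous
function $\frac{s_0}\pi\ln(|\lambda|/R(\lambda))$. It is therefore eventually
constant. We normalize $R$ so that this constant is zero. Then
$R(\lambda)=|\lambda|+O(1)$ as $\lambda\to-\infty$, and so $R'<0$. In view of
\eqref{rb}, assertion 3 is proved.

\medskip\noindent{\bf 3. The asymptotics.}
The function $\phi(t)=\varphi(e^t)$ satisfies
\begin{equation}\label{phi}
(1+e^t)\phi=K*(e^t\phi).
\end{equation}
Since $l\geq1$, we have $e^{at}K\in L_1(\R)$ for $|a|<2$. Hence
$e^{at}\phi\in L_2(\R)$ implies $e^{(a-1)t}\phi\in L_2(\R)$ whenever $|a-1|<2$.
Starting from $a=1/2$, two steps give $e^{-3t/2}\phi\in L_2(\R)$, that is,
$q^{-2}\varphi\in L_2$. By \eqref{A1} and scaling,
\begin{equation}\label{first}
\|A_1\varphi_r\|\leq\frac Cr,\qquad
(A_1\varphi_r,\varphi_r)=\frac{(W\varphi,\varphi)}r+O(r^{-3}).
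\end{equation}

Let $r=R(\lambda)$ be large and let $\beta=B(\lambda)$. Write
$u_\lambda=c\varphi_r+v$ with $v\perp\varphi_r$. We have
$|\lambda+r|\leq\|A_1\|$. By \eqref{rn}, the inverse of $A_0^\beta-\lambda$ on
the orthogonal complement of $\varphi_r$ has norm at most $C/r$. Hence
\[
\|v\|\leq Cr^{-1}\big(|c|\,\|A_1\varphi_r\|+\|A_1\|\,\|v\|\big).
\]
For large $r$ we may thus take $c=1$, and then $\|v\|\leq Cr^{-2}$. The scalar
product of the eigenvalue equation with $\varphi_r$ gives
\[
\lambda+r=(A_1\varphi_r,\varphi_r)+(v,A_1\varphi_r)
=\frac{(W\varphi,\varphi)}r+O(r^{-3}).
\]
All constants depend only on $m$ and $l$. This is \eqref{asym} with
$c_*=(W\varphi,\varphi)$.

\medskip\noindent{\bf 4. The constant.}
In this item $b$ denotes $\hat\phi$, so that
$b(z)=\int_0^\infty\varphi(q)q^{z-1}dq$. By item 3 and Lemma~\ref{adj}, the
integral converges for $-3/2<\Re z<1$. It continues to $|\Re z|<3/2$, with
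simple poles at $1\pm is_0$ only. By the Riemann--Lebesgue lemma it tends to
zero as $|\Im z|\to\infty$, uniformly in closed substrips. Equation \eqref{phi}
gives
\[
N(z)b(z+1)=-b(z),\qquad-3/2<\Re z<1/2 .
\]
The function $P(z)=b(z)b(1-z)$ is meromorphic for $-1/2<\Re z<3/2$, and
\[
P(z+1)=-\frac{b(z)b(-z)}{N(z)}=P(z),\qquad|\Re z|<1/2 .
\]
So $P(z)(\cosh2\pi s_0-\cos2\pi z)$ extends to an entire function of period $1$
which is $o(e^{2\pi|\Im z|})$. Such a function is a constant $P_0$. Since
$\varphi$ is real, we obtain
\[
|b(\tfrac12+is)|^2=\frac{P_0}{\cosh2\pi s+\cosh2\pi s_0},\qquad
|b(is)|^2=\frac{P_0\,N(is)}{\cosh2\pi s-\cosh2\pi s_0}.
\]
(For $l=1$ the first formula is found by another method in the Appendix of
\cite{M2}.) Parseval's formula gives
\[
1=\|\varphi\|^2=\frac1{2\pi}\int_\R|b(\tfrac12+is)|^2ds
=\frac{P_0}{2\pi}\cdot\frac{2s_0}{\sinh2\pi s_0}
\]
and
\[
(W\varphi,\varphi)=\frac1{4\pi}\int_\R N_1(s)\,|b(is)|^2ds .
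\]
This is the formula in \eqref{cstar}. By \eqref{series}, $-\cQ'(\cosh t)$ is a
positive combination of powers of $1/\cosh t$. Their Fourier transforms are
positive by \eqref{sech} below. Hence $N_1>1$ and $c_*>0$. The proof of
Theorem~\ref{main} is complete.

\medskip\noindent{\bf 5. The proof of Corollary \ref{ham}.}
We use the standard Krein-type construction; compare \cite{P,BMO}. The operator
$G_\kappa$ is bounded, and $G_\kappa\xi\in D(H_0)$ only if $\xi=0$. Direct
calculation gives
\begin{gather*}
G_\kappa^*(H_0+\kappa^2)F=2\int F(\cdot,k_2)\,dk_2,\qquad
G_{\kappa'}-G_\kappa=(\kappa^2-\kappa'^2)(H_0+\kappa^2)^{-1}G_{\kappa'},\\
T(\kappa)-T(\kappa')=\tfrac12(\kappa^2-\kappa'^2)\,G_\kappa^*G_{\kappa'} .
\end{gather*}
These identities show that \eqref{H} defines the same operator for all
$\kappa>0$. By \eqref{H},
\begin{equation}\label{ker}
\ker(H+\kappa^2)=G_\kappa\ker(\tilde T(\kappa)-2\pi^2\alpha).
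\end{equation}
If $\tilde T(\kappa)-2\pi^2\alpha$ has a bounded inverse, then $H+\kappa^2$ has
the bounded selfadjoint inverse
\begin{equation}\label{res}
(H_0+\kappa^2)^{-1}+\tfrac12G_\kappa(\tilde T(\kappa)-2\pi^2\alpha)^{-1}G_\kappa^* .
\end{equation}

The dilation $u(q)\mapsto\kappa^{1/2}u(\kappa q)$ turns $\tilde T(\kappa)$ into
$2\pi^2\kappa\tilde A_\kappa\otimes1$, where $\tilde A_\kappa$ is a selfadjoint
extension of $A$. So assertion 1 follows from \eqref{ker} and
Theorem~\ref{main}, applied to $\tilde A_\kappa$ at the point $\alpha/\kappa$.

For $\kappa>\alpha_+$ the point $2\pi^2\alpha$ lies below the essential spectrum
of $\tilde T(\kappa)$. The isolated eigenvalues of $\tilde T(\kappa)$ are
analytic in $\kappa$. Their derivatives equal $\kappa\|G_\kappa\xi\|^2>0$, where
$\xi$ is a normalized eigenvector. Hence \eqref{res} applies to all $\kappa$
outside a discrete subset of $(\alpha_+,\infty)$. It follows that $H$ is
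selfadjoint, and that its spectrum below $-\alpha_+^2$ consists of the isolated
eigenvalues given by \eqref{ker}.

In the Thomas case, if $\tilde A=A^\beta$, then $\tilde A_\kappa$ has the
parameter $\beta\kappa^{-2is_0}$. By \eqref{rb} its progression is $r_n/\kappa$.
The isolated eigenvalues of $\tilde T(\kappa)/2\pi^2$ are therefore
\[
\kappa R^{-1}(r_n/\kappa),\qquad0<\kappa<r_n/R(1),
\]
where $R^{-1}$ is the inverse function. Each of them is strictly increasing in
$\kappa$, with limits $-r_n$ and $r_n/R(1)$ at the ends of the interval. It
takes the value $\alpha$ exactly once if $-r_n<\alpha<r_n/R(1)$, and never
otherwise. This proves assertion 2.

\appendix
\section{Appendix}

\subsection{The proof of Lemma \ref{zeros}}

By \eqref{series}, $(-1)^{l+1}\hat K$ is a positive combination of the functions
\begin{equation}\label{sech}
\int_\R\frac{e^{zt}\,dt}{\cosh^nt}
=\frac{2^{n-1}}{\Gamma(n)}\Gamma\Big(\frac{n+z}2\Big)\Gamma\Big(\frac{n-z}2\Big)
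=C_n\prod_{j\geq0}\Big(1-\frac{z^2}{(n+2j)^2}\Big)^{-1},
\end{equation}
where $n\geq1$ and $C_n>0$. Let $0<\Re z<1$ and $\Im z>0$. The argument of each
factor is positive and decreases as $n+2j$ grows. The sum of the arguments is
therefore at most its value for $n=1$, which is $-\arg\cos(\pi z/2)<\pi/2$.
Hence $\Im N(z)\neq0$. By symmetry, $z^2$ is real at every zero of $N$ in the
strip.

For real $z^2<1$ the functions \eqref{sech} are positive and have positive
derivative with respect to $z^2$. So $N>1$ there if $l$ is even. If $l$ is odd,
$N$ has negative derivative with respect to $z^2$ and tends to $1$ as
$z^2\to-\infty$. This gives the statements on the number of zeros and on the
signs. Finally, \eqref{series} shows that for odd $l$ the numbers
$\hat K(0)<\hat K(1/2)$ increase strictly from $0$ to $\infty$ as $\gamma$ runs
over $(0,\pi/2)$. This gives the existence and uniqueness of $m_1(l)<m_0(l)$ and
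the last statement.

\subsection{The proof of Lemma \ref{adj}}

Since $A_1$ is bounded, we may replace $A$ by $A_0$. Put $\psi(t)=e^tu(e^t)$.
Then $u\in L_2$ means $e^{-t/2}\psi\in L_2(\R)$, and $qu\in L_2$ means
$e^{t/2}\psi\in L_2(\R)$. The expression $A_0u$ at $q=e^t$ equals
$f=\psi-K*\psi$. Since $e^{|t|/2}K\in L_1(\R)$, Young's inequality and Fubini's
theorem give the description of the adjoint.

Let $u\in D(A_0^*)$. The map $u\mapsto1_{q<1}u$ is bounded from $L_2$ to
$D(\omega)$, so we may assume that $\psi=0$ for $t<0$. Both $e^{-t/2}f$ and
$e^{t/2}f$ lie in $L_2(\R)$. By the Paley--Wiener theorem, $\hat f$ belongs to
the Hardy class $H^2$ of the strip $|\Re z|<1/2$. On the line $\Re z=-1/2$ we
have $\hat\psi=\hat f/N$.

Suppose that $N(1/2)\neq0$. Subtract from $\hat f/N$ its principal parts at the
zeros of $N$ in the strip, if there are any. The remainder lies in $H^2$, so it
corresponds to a function $u_0\in D(A)$. The principal parts correspond to a
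combination $c_+e_++c_-e_-$. The coefficients $c_\pm$ depend continuously on
$\hat f\in H^2$, and hence on $u$ in the graph norm. If there are no zeros, we
get $D(A^*)=D(A)$.

In the singular case $e_\pm\in D(A^*)$, because $N$ times the corresponding
principal part lies in $H^2$. The functions $e_\pm$ are linearly independent
modulo $D(A)$. So $D(A)=\{c_+=c_-=0\}$ is closed in the graph norm and has
codimension two. Since $A$ commutes with complex conjugation, its deficiency
indices are $(1,1)$.

Suppose now that $N(1/2)=0$. For $\eta>0$ the function
\[
\frac{z+1/2}{z+1/2+\eta}\cdot\frac{\hat f(z)}{N(z)}
\]
lies in $H^2$ of the strip $-1/2<\Re z<1/4$. It is thus the transform of some
$\psi_\eta$. The first factor has modulus at most one and tends to one as
$\eta\to0$. Hence $e^{-t/2}\psi_\eta\to e^{-t/2}\psi$ in $L_2(\R)$, while
$e^{t/4}\psi_\eta$ stays bounded in $L_2(\R)$. Therefore
$e^{t/4}\psi\in L_2(\R)$, that is, $u\in D(\omega^{3/4})$. In particular
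$\psi\in L_2(\R)$ for every $u\in D(A_0^*)$, and
$(A_0^*u,u)=\int(\psi-K*\psi)\bar\psi\,dt$ is real. So $A_0^*$ is symmetric, and
$A_0$ is essentially selfadjoint.

\subsection{The proof of Lemma \ref{abel}}

Put $L=\partial_x^2-l(l+1)/\sinh^2x$ and $\Sigma(x,x')=S(\sinh x,\sinh x')$ for
$x,x'>0$. We first show that
\begin{equation}\label{comm}
L_x\Sigma=L_{x'}\Sigma .
\end{equation}
In the variable $q=\sinh x$ we have
$L=(q\partial_q)^2+\partial_q^2-l(l+1)/q^2$. This is the action of
$\mathcal L=(\mathbf q\cdot\nabla+1)^2+\Delta$ on functions of
$\mathbf q\in\R^3$ with angular momentum $l$ and radial part $u(q)/q$. Up to a
constant factor, $S(q,p)/(qp)$ is the $l$-th Legendre coefficient of $1/D$,
where
\[
D=q^2+p^2+2(\mathbf q,\mathbf p)\sin\gamma+\nu,\qquad\nu=\cos^2\gamma .
\]
We have $\mathbf q\cdot\nabla D=D+q^2-p^2-\nu$ and
$|\nabla D|^2=4(D-\nu-\nu p^2)$. Using these identities one finds
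\[
\mathcal L_{\mathbf q}\frac1D=\frac{2-\nu-q^2-p^2}{D^2}
+\frac{2(q^2-p^2)^2-4\nu(q^2+p^2)+2\nu^2-8\nu}{D^3}.
\]
The right side is symmetric in $\mathbf q$ and $\mathbf p$, which proves
\eqref{comm}.

Next put
\[
\chi_z(x)=\frac1{l!\,\sinh^lx}\int_{-x}^x(\cosh x-\cosh t)^le^{zt}dt .
\]
By the Mehler--Dirichlet formula \cite[8.715.1]{GR}, $\chi_z$ is a constant
multiple of $(\sinh x)^{1/2}P_{z-1/2}^{-l-1/2}(\cosh x)$. It therefore solves
$L\chi=z^2\chi$, and it spans the solutions which are $O(x^{l+1})$ at zero. We
claim that
\begin{equation}\label{eig}
\int_0^\infty\Sigma(x,x')\chi_z(x')\,dx'=\hat K(z)\chi_z(x),\qquad|\Re z|<1 .
\end{equation}
By analyticity it suffices to take $0<z<1$. Then $0\leq\chi_z\leq Ce^{zx}$, and
$e^{-zx}\chi_z(x)$ has a positive limit as $x\to\infty$.

Apply $L_x$ to the left side of \eqref{eig}, use \eqref{comm}, and integrate by
parts. The boundary terms at $x'=0$ vanish because $\Sigma$ and $\chi_z$ vanish
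there. Those at infinity vanish because $\Sigma$ and its derivatives are
$O(e^{-x'})$, locally uniformly in $x$. So the left side solves $L\chi=z^2\chi$.
By \eqref{Sb} it is $O(x^{l+1})$ at zero, and hence it is a multiple of
$\chi_z$. To find the factor, multiply by $e^{-zx}$ and let $x\to\infty$. Since
$\Sigma(x,x+t)\to K(t)$ and $|\Sigma(x,x+t)|\leq Ce^{-|t|}$, the factor is
$\hat K(z)$.

Now let $u$ be continuous with compact support in $(0,\infty)$. For
$v=\omega u$ and for $v=Su$ we have $|v|\leq C\omega^{-1}$, and Fubini's theorem
gives
\[
\widehat{\cA v}(z)=\int_0^\infty v(\sinh x)\chi_z(x)\,dx,\qquad\Re z=0 .
\]
Since $dp=\omega(p)\,dx'$ for $p=\sinh x'$, formula \eqref{eig} yields
$\cA(Su)=K*\cA(\omega u)$. Differentiating, we get $\cB(Su)=K*\cB(\omega u)$.

For a general $u$ with $|u|\leq C\omega^{-1/2}$, take continuous compactly
supported $u_n$ with $|u_n|\leq|u|$ and $u_n\to u$ pointwise. By \eqref{Sb}, the
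functions $\omega u_n$ and $Su_n$ are bounded by $C\omega^{1/2}$ and converge
pointwise to $\omega u$ and $Su$. The identity passes to the limit by dominated
convergence.

\section*{Concluding remarks}

{\bf 1.}
By Corollary~\ref{ham}, in the Thomas case with $\alpha\neq0$ the admissible
indices $n$ are bounded below. Equation \eqref{radial} gives
\[
\kappa_n=\frac{r_n-\alpha R'(0)}{R(0)}+O(r_n^{-1}),\qquad n\to\infty .
\]
So the negative eigenvalues of $H$ accumulate only at $-\infty$. Remark 1.1 of
\cite{M2} infers a sequence of eigenvalues tending to zero. That inference does
not apply to the Hamiltonians \eqref{H}, because the dilation which reduces the
energy $-\kappa^2$ to $-1$ also replaces $\beta$ by $\beta\kappa^{-2is_0}$.

\medskip\noindent{\bf 2.}
As in \cite{M2}, the functions $\xi$ here belong to $L_2(\R^3)$. There are
further Hamiltonians with more singular $\xi$ \cite{C2,MO}, and our results do
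not cover them. We also make no claim about the spectrum of $H$ in $[0,\infty)$,
and we have no closed formula for $R$.

\end{document}
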